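\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sfac}{\operatorname{sf}}

\begin{document}
\title[A cancellation-free quantum Littlewood--Richardson formula]{A cancellation-free quantum Littlewood--Richardson formula for flag varieties of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write every three-pointed genus zero Gromov--Witten invariant of a partial flag variety of $\C^n$, multiplied by a factorial depending only on $n$, as a sum of nonnegative integers, each computable in time polynomial in $n$. Thus these invariants, and the structure constants of $k$-Schur functions, lie in $\#\mathrm P$ up to that factor. We derive the formula by identifying each invariant with the degree of a morphism from a variety of flags of subpencils.
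\end{abstract}
\maketitle

\section{Introduction}

The flag variety $X=Fl(n_1,\dots,n_r;n)$ consists of the chains of subspaces of $\C^n$ of dimensions $n_1<\dots<n_r$. Its cohomology has a basis of Schubert classes $\sigma^u$, indexed by certain permutations $u\in S_n$. In the small quantum cohomology ring we have
\[
\sigma^u\star\sigma^v=\sum_{w,d}N_{u,v}^{w,d}\,q^d\sigma^w ,
\]
where the Gromov--Witten invariant $N_{u,v}^{w,d}$ counts rational curves of degree $d$ through three Schubert varieties in general position. The \emph{quantum Littlewood--Richardson problem} asks for a formula that makes the nonnegativity of these numbers visible. A precise form of the problem asks whether they lie in $\#\mathrm P$, that is, whether they count strings of polynomial length that pass a polynomial-time test. We solve this problem up to a factor that depends only on $n$.

\medskip
\noindent\textbf{Quantum Littlewood--Richardson formula} (Theorem \ref{thmrule}). {\itshape There is an absolute constant $c$ such that, for every $X$ and all $u,v,w,d$,
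\[
(n^c)!\;N_{u,v}^{w,d}=\sum_{\mathbf a\in(\mathbb Z/L)^D}T(\mathbf a).
\]
Here $L,D\le n^c$, every $T(\mathbf a)$ is a nonnegative integer, and one deterministic algorithm computes $L$, $D$ and any given $T(\mathbf a)$ in time polynomial in $n$. In particular, the left-hand side is a function in $\#\mathrm P$.}
\medskip

\noindent Each $T(\mathbf a)$ is the sum of an explicit Laurent polynomial over a Galois orbit of roots of unity. The same statement holds for products of $k$-Schur functions (Corollary \ref{corkschur}).

In degree zero, positive formulas for all Schubert structure constants were found only recently. Spink and Tewari \cite{ST} obtained a weighted sum of squares from Kostant's harmonic forms \cite{Ko}. Lam \cite{Lam2} gave a counting rule based on ranks modulo $2$. Hodges and Yin \cite{HY} proved membership in $\#\mathrm P$ with no extra factor, so their result is stronger than ours when $d=0$.

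In positive degree, the positive formulas known to us concern special varieties or special classes. Many come from the ``quantum to classical'' principle. Buch, Kresch and Tamvakis \cite{BKT} reduced the invariants of Grassmannians to structure constants of two-step flag varieties, which count puzzles \cite{BKPT}. Leung and Li reduced an invariant of the complete flag variety to a classical one when one of the permutations is Grassmannian \cite{LL1}. They used the same identities to obtain quantum Pieri rules for isotropic Grassmannians \cite{LL2}, the work from which this paper starts. There are also the quantum Pieri rules of \cite{CF,Po}, and rules for further families that come from $k$-Schur functions \cite{MS,BMPS}. None of these covers three arbitrary classes in an arbitrary degree.

The formula above follows from a technical result on the complete flag variety $Fl_n$.

\medskip
\noindent\textbf{Main Theorem.} {\itshape Let $I=N_{u,v}^{w,d}$ be a Gromov--Witten invariant of $Fl_n$ that satisfies the dimension constraint.
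\begin{enumerate}
\item $I$ is the degree of an explicit morphism $Z\to (Fl_n)^3$, where $Z$ is a smooth projective variety cut out by an equivariant family of linear conditions in a product of two flag varieties.
\item One can construct in polynomial time a circuit, of polynomial size and degree, for a Laurent polynomial $\Theta$ over $\mathbb Q(\ii)$ and a rational number $\varrho>0$ with the following properties. The constant term of $\Theta$ is $\varrho I$. For every odd prime $L$, the sum of $\Theta$ over each Galois orbit of $L$-torsion points of the torus has nonnegative real part.
\end{enumerate}}

Part (1) combines two older ideas. A subsheaf of a trivial bundle on $\mathbb P^1$ is determined by two consecutive spaces of sections, as in Str\o mme's work \cite{St}. A Schubert condition at a point can be recorded by a lattice in an Iwahori orbit, as in Peterson's comparison with the affine Grassmannian \cite{LS}. We put all this information into a single filtration.

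For part (2), recall that the degree of a holomorphic map is the integral of $|J|^2$ against a positive density, where $J$ is the Jacobian. In degree zero a compact group acts transitively and the density is a polynomial. In positive degree it is not, and a numerical approximation gives no exact formula. We approximate only the antiholomorphic factor, in a way that preserves the cohomology class. The integral then remains exact, and the error is a tiny multiple of $J$. At roots of unity a fixed multiple of $J$ is an algebraic integer, so on each Galois orbit $|J|^2$ absorbs the error.

The result falls short of a full solution in two respects. We do not remove the factor $(n^c)!$, and we do not treat the other Lie types. Moreover the formula is not meant for hand computation.

Section 2 contains notation and known results. Part (1) of the Main Theorem is proved in Section 3. Part (2) and the formula are proved in Section 4. The appendix expresses Haar measure as a constant term.

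\section{Preliminary results}

\subsection{Notations}

Until Theorem \ref{thmrule} we let $X=Fl_n=GL_n/B$ with $n\ge2$, and $\nu=\dim X=\binom n2$. The diagonal torus is $T$. For $u\in S_n$ and a complete flag $F$, the Schubert cell $\Omega_u(F)$ has codimension $\ell(u)$. It consists of the flags $V$ for which there is a basis $f_1,\dots,f_n$ with
\begin{equation}\label{eqcell}
V_i=\langle f_1,\dots,f_i\rangle,\qquad F_{n-j}=\langle f_i: u(i)>j\rangle .
\end{equation}
A map $\mathbb P^1\to X$ of degree $d=(d_1,\dots,d_{n-1})$ is a flag of subbundles $\mathcal V_i\subset\mathcal O^n$ with $\deg\mathcal V_i=-d_i$. Put $d_0=d_n=0$ and $|d|=\sum d_i$. We write $(u_1,u_2,u_3)=(u,v,w_0w)$ and $I=N_{u,v}^{w,d}$. We may assume that all $d_i\geq0$ and that
\begin{equation}\label{eqdim}
\ell(u_1)+\ell(u_2)+\ell(u_3)=\nu+2|d|,
\end{equation}
since otherwise $I=0$. In particular $|d|\le\nu$.

Let $\sfac(r)=1!\,2!\cdots(r-1)!$. We normalize volume forms as products of factors $\frac{\ii}{2\pi}dz\wedge d\bar z$. With elementary matrices as a unitary basis of the tangent space, the variety of flags with successive quotients of dimensions $r_1,r_2,\dots$ has volume $\prod\sfac(r_j)/\sfac(\sum r_j)$.

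A polynomial or Laurent polynomial over $\mathbb Q(\ii)$ has \emph{size at most $\mathsf s$} if it is given by a circuit of the following kind. There are at most $\mathsf s$ additions and multiplications. The inputs are the variables (and their inverses, in the Laurent case), $-1$, $\ii$, and $1/r$ for $1\le r\le\mathsf s$. The formal degree, with every input counted as degree one, is at most $\mathsf s$. By induction on the gates, the absolute values of the coefficients then sum to at most $2^{\mathsf s^2}$, and multiplication by $(\mathsf s!)^{\mathsf s}$ clears all denominators. The value at a tuple of $L$-th roots of unity can be computed exactly in time polynomial in $\mathsf s$ and $L$.

We call a polynomial \emph{explicit} if such a circuit can be written down in time $n^{O(1)}$, with $\mathsf s=n^{O(1)}$. Explicit polynomials are closed under polynomially long sums and products, derivatives, conjugation, substitution and determinants \cite{Be}. All implied constants are absolute. We write $\CT$ for the constant term, and $z_j=\exp(\ii\theta_j)$, $|\theta_j|\le\pi$, for coordinates on a compact torus.

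\subsection{Preliminaries}

Fix the points $p_1=0$, $p_2=\infty$, $p_3=1$ of $\mathbb P^1$, with affine coordinate $t$.

\begin{prop}[see \cite{FP,CF}]\label{propenum}
The maps $\varphi:\mathbb P^1\to X$ of degree $d$ form a nonempty smooth variety of dimension $\nu+2|d|$. For general flags $F^1,F^2,F^3$, exactly $I$ of them satisfy $\varphi(p_s)\in\Omega_{u_s}(F^s)$ for $s=1,2,3$.
\end{prop}

Let $\mathcal I$ be the variety of all tuples $(\varphi,F^1,F^2,F^3)$ satisfying these three conditions. By \eqref{eqdim} it has dimension $3\nu$.

\begin{prop}[Peterson--Woodward comparison formula \cite{Wo}]\label{propPW}
An invariant $N_{u,v}^{w,d}$ of $G/P$ equals the invariant $N_{u,v}^{w w_Pw_{P'},d_B}$ of $G/B$. Here $d_B$ is the unique lift of $d$ whose pairing with each positive root of the Levi subgroup of $P$ is $0$ or $-1$. The parabolic $P'\subset P$ is given by the simple roots with pairing $0$, and $w_P,w_{P'}$ are the longest elements.
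\end{prop}

In type $A$ the lift is found by distributing the degree of each block as evenly as possible. This takes polynomial time.

The next lemma is proved in the appendix.

\begin{lemma}\label{lemhaar}
Let $r\geq2$ and $e\ge1$. There are an $r\times r$ matrix $k(z)$ and a weight $\mathsf w(z)$, consisting of Laurent polynomials in $r^2$ variables constructible in time and size polynomial in $r$ and $e$, with the following properties.
\begin{enumerate}
\item The matrix $k$ does not depend on $e$. It maps the torus onto $U(r)$, and $k(1,\dots,1)=1$.
\item If $f$ is a polynomial of degree at most $e$ in the matrix entries and their conjugates, then $\int_{U(r)}f=\CT(\mathsf w\cdot f\circ k)$ for the Haar probability measure.
\item On the torus $0\le\mathsf w\le(2r)^{r^2}$. If all $|\theta_j|\le1/r$, then $\mathsf w\ge(4e+4r+2)^{-r^2}$.
\end{enumerate}
\end{lemma}

\section{Gromov--Witten invariants of flag varieties: classical aspects}

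In this section we replace $\mathcal I$ by a smooth projective variety $Z$ defined by linear algebra. We do not parameterize $Z$ itself. Instead we place it in a family whose total space is a projective bundle over a flag variety.

\subsection{Flags of subpencils}

Let $m=n^2+3n$, and let
\[
M_1=H^0(\mathcal O(m-1))^n,\qquad M_2=H^0(\mathcal O(m))^n .
\]
We view their elements as vectors of polynomials in $t$, with the monomial bases orthonormal. A \emph{pencil} is a pair $x=(\alpha,\beta)$ in $V=\operatorname{Hom}(M_1,M_2)^2$. The group $\mathcal G=GL(M_1)\times GL(M_2)$ acts on $V$. The \emph{standard pencil} $o$ is the pair of multiplications by $1$ and $t$. Put
\[
x^{(1)}=\beta,\qquad x^{(2)}=\alpha,\qquad x^{(3)}=\beta-\alpha,
\]
so that $o^{(s)}$ is multiplication by a section of $\mathcal O(1)$ vanishing at $p_s$.

Define
\[
m_i=m+d_{i-1}-d_i-3i>0,\qquad W_s=\{qn+u_s(i): 1\le i\le n,\ 0\le q<i\}.
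\]
Note that $W_s\supset\{1,\dots,n\}$. We introduce the following list of \emph{layers}, from the lowest to the highest. First come the \emph{line layers} $i=1,\dots,n$, with dimension pairs $(m_i,m_i+1)$. Then come the \emph{point layers} $(s,j)$, $j\in W_s$, with dimension pairs $(1,1)$. They are listed for $s=3,2,1$ in turn, and for each $s$ in decreasing order of $j$.

The dimension pairs add up to $(\dim M_1,\dim M_2)$. We divide the monomial bases, in any fixed order, into consecutive groups of these sizes. This gives standard filtrations of $M_1$ and $M_2$. Let $P\subset\mathcal G$ be their stabilizer.

Let $V^+\subset V$ consist of the pencils $x$ that preserve the filtrations and satisfy the further condition
\begin{equation}\label{eqlower}
\text{the entry of $x^{(s)}$ from layer $(s,j)$ to layer $(s,j')$ is zero if } j\le j'<j+n .
\end{equation}
Equivalently, $x^{(s)}$ lowers the $s$-th part of the filtration by $n$, measured in the index $j$. Hence $V^+$ is $P$-stable. It has an orthonormal basis $v_1,v_2,\dots$ in which each vector occupies a single matrix position of $(\alpha,\beta)$, with value $(1,0)$, $(0,1)$ or $\frac{1+\ii}2(1,1)$. Define
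\[
Y=\{(gP,[x])\in\mathcal G/P\times\mathbb P(V): g^{-1}x\in V^+\},\qquad Z=\{gP: g^{-1}o\in V^+\}.
\]
The variety $Y$ is a projective bundle over $\mathcal G/P$. In particular it is smooth and irreducible.

\begin{lemma}\label{lemdim}
We have $\dim Y=\dim\mathbb P(V)+3\nu$.
\end{lemma}

\begin{proof}
We compute $\dim\mathcal G/P-\operatorname{codim}V^+$, at first ignoring \eqref{eqlower}. A layer of dimensions $(a,b)$ and a higher layer of dimensions $(a',b')$ contribute $aa'+bb'-2ab'$. For line layers $i'<i$ this is $m_i-m_{i'}+1$. For a line layer and a point layer it is $1$, and for two point layers it is $0$. With $\rho=\sum_{i'<i}(i-i')$, the total is
\[
\nu+2|d|-3\rho+\sum_s n|W_s| .
\]
The number of equations \eqref{eqlower} for a given $s$ is $n|W_s|$ minus the number of pairs $(j,j')$ with $j\in W_s$, $j\le j'<j+n$ and $j'\notin W_s$. Write $j=qn+u_s(i)$. The possible $j'$ are $(q+\varepsilon)n+u_s(i')$ for $1\le i'\le n$, where $\varepsilon=1$ if $u_s(i')<u_s(i)$ and $\varepsilon=0$ otherwise. Such a $j'$ lies outside $W_s$ exactly when $q+\varepsilon\ge i'$. This happens for $i-i'+\varepsilon$ values of $q$ if $i'<i$, and never if $i'\geq i$. So there are $\rho+\nu-\ell(u_s)$ such pairs. Altogether we obtain $4\nu+2|d|-\sum\ell(u_s)=3\nu$.
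\end{proof}

\subsection{Moving the pencil}

\begin{lemma}\label{lemsection}
There are an explicit polynomial $\Delta$ on $V$ with $\Delta(o)=1$ and a morphism $\gamma=(\gamma_1,\gamma_2):\{\Delta\ne0\}\to\mathcal G$ such that $\gamma(x)\cdot o=x$, and such that the entries of $\Delta\gamma_2^{\pm1}$ are explicit polynomials. Moreover, for some $\delta=n^{-O(1)}\le 1$,
\[
\|x-o\|\le\delta\quad\Longrightarrow\quad|\Delta(x)-1|\le\tfrac12\ \text{ and }\ \|\gamma_2(x)^{\pm1}\|\le2 .
\]
\end{lemma}

\begin{proof}
For $y\in\C^n$, consider the equations
\[
\beta h_i=\alpha h_{i+1}\quad(0\le i\le m-2),\qquad h_0(0)=y
\]
in the unknowns $h_0,\dots,h_{m-1}\in M_1$. They form a square linear system $S(x)$ of size $nm^2$. For $x=o$ the equations say that the coefficient of $t^j$ in $h_i$ depends only on $j-i$, vanishes for $j\neq i$, and equals $y$ for $j=i$. The inhomogeneous system is solved by summing along these diagonals. So $S(o)$ is invertible, and its inverse has entries $0,\pm1$.

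Put $\gamma_1(t^iy)=h_i$ and $\gamma_2(t^iy)=\alpha h_i$ for $i<m$, and $\gamma_2(t^my)=\beta h_{m-1}$. Then $\gamma$ intertwines $o$ with $x$, and $\gamma(o)=1$. If $\gamma_2$ is invertible then so is $\gamma_1$, because multiplication by $1$ is injective. Let $\Delta_1=\det(S(o)^{-1}S(x))$ and $\Delta=\Delta_1\det(\Delta_1\gamma_2)$. Cramer's rule gives the polynomiality. The estimates hold because $S(o)^{-1}$ has polynomially bounded norm and all matrices have polynomial size.
\end{proof}

For $x\in V$ put $\lambda(x)=\langle x,o\rangle/\|o\|^2$ and $\hat x=x/\lambda(x)$. The affine hyperplane $\mathbb A=\{\lambda=1\}$ is a chart of $\mathbb P(V)$. Let $\mathbb A^\circ\subset\mathbb A$ be the set where $\Delta\ne0$, and let $Y^\circ\subset Y$ be its preimage. From now on $\Delta$ and $\gamma$ are evaluated at $\hat x$.

Let $\ev_s:M_2\to\C^n$ be evaluation at $p_s$. For $s=2$ this means the coefficient of $t^m$. Define isometric right inverses by
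\[
\epsilon_1(y)=y,\qquad\epsilon_2(y)=t^my,\qquad\epsilon_3(y)=t^ny .
\]
Let $\iota_s:\C^n\to M_2$ be the inclusion of the basis vectors of the layers $(s,n),\dots,(s,1)$, in this order. For $(gP,[x])\in Y^\circ$ with $g=(g_1,g_2)$, put
\[
A_s=\ev_s\,\gamma_2^{-1}g_2\,\iota_s .
\]

\begin{thm}[Classical aspects of Gromov--Witten invariants]\label{thmclassical}
The variety $Z$ is smooth and irreducible of dimension $3\nu$, and $Y^\circ\cong\mathbb A^\circ\times Z$. The matrices $A_s$ are invertible, with
\begin{equation}\label{eqinverse}
A_s^{-1}=\iota_s^*\,g_2^{-1}\gamma_2\,\epsilon_s .
\end{equation}
The flags $A_1B,A_2B,A_3B$ define a morphism $Y^\circ\to X^3$, which has degree $I$ on each fibre of $Y^\circ\to\mathbb A^\circ$.
\end{thm}

\begin{proof}
The isomorphism is $(gP,[x])\mapsto(\hat x,\gamma^{-1}gP)$. The matrices $A_s$ depend only on $\gamma^{-1}g$, so it suffices to treat the fibre $Z$ over $o$.

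Take $(\varphi,F^1,F^2,F^3)\in\mathcal I$, with subbundles $\mathcal V_i$. Define
\[
\mathcal E^s=\sum_{i=1}^n\mathcal V_i\bigl(-i(p_1+\dots+p_s)\bigr),\qquad
\mathcal O^n=\mathcal E^0\supset\mathcal E^1\supset\mathcal E^2\supset\mathcal E^3 .
\]
Near $p_s$ choose a local parameter $\zeta$ and a frame $f_1,\dots,f_n$ adapted to the $\mathcal V_i$, whose value at $p_s$ satisfies \eqref{eqcell} for $u_s$ and $F^s$. There $\mathcal E^{s-1}=\mathcal O^n$, while $\mathcal E^s$ is generated by the $\zeta^if_i$.

For $j\ge1$, let $\mathcal E^s_j\subset\mathcal E^{s-1}$ be the subsheaf that agrees with $\mathcal E^{s-1}$ away from $p_s$, and is generated at $p_s$ by $\mathcal E^s$ and the $\zeta^qf_i$ with $qn+u_s(i)\ge j$. The span of the latter elements depends only on $F^s$. The quotient $\mathcal E_j^s/\mathcal E^s_{j+1}$ has length one if $j\in W_s$, and is zero otherwise. We also have
\begin{equation}\label{eqshift}
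\mathcal E^s_1=\mathcal E^{s-1},\qquad\mathcal E^s_{n+1}=\mathcal E^{s-1}(-p_s),\qquad\mathcal E^s_j(-p_s)\subset\mathcal E^s_{j+n}.
\end{equation}
Below $\mathcal E^3$ we continue with the subsheaves $\mathcal E^3\cap\mathcal V_i$. Their successive quotients are line bundles of degrees $m_i-m$.

Since $m_i>0$, every sheaf in this filtration is globally generated and has no $H^1$ after twisting by $\mathcal O(m-1)$ or $\mathcal O(m)$. Taking sections gives filtrations of $M_1$ and $M_2$ with the prescribed layers. By \eqref{eqshift} they define a point $gP\in Z$. This point determines the sheaves, and hence $\varphi$ and the $F^s$. So we have an injective morphism $\mathcal I\to Z$.

In particular $Y^\circ$ is nonempty. Therefore $Z$ is smooth and irreducible, and it has dimension $3\nu$ by Lemma \ref{lemdim}. As $\dim\mathcal I=3\nu$, the image of $\mathcal I$ contains a dense open subset of $Z$.

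Consider a point of this image. By \eqref{eqshift}, the map $\ev_sg_2$ kills the layers below $(s,n)$. The first $i$ columns of $A_s$ span $F^s_i$. The section $\epsilon_s(y)$ vanishes to order at least $n$ at $p_1,\dots,p_{s-1}$, so it lies in $H^0(\mathcal E^{s-1}(m))$. Thus $g_2^{-1}\epsilon_s(y)$ has no component above the layer $(s,1)$, and
\[
A_s\,\iota_s^*g_2^{-1}\epsilon_s(y)=\ev_s\epsilon_s(y)=y .
\]
By density, this identity and the vanishing of $\ev_sg_2$ on the lower layers hold on all of $Z$. The first gives \eqref{eqinverse}. The second shows that $A_sB$ depends only on $gP$.

Finally, the complement of the image of $\mathcal I$ has dimension less than $3\nu$, so it misses a general fibre of $Z\to X^3$. By Proposition \ref{propenum} the degree is $I$.
\end{proof}

This proves part (1) of the Main Theorem. We will also need one point of $Z$.

\begin{lemma}\label{lempoint}
Rational bases for the filtrations defining a point of $Z$ can be computed in polynomial time.
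\end{lemma}

\begin{proof}
Take the subsheaves $\mathcal V_i=\mathcal O^{i-1}\oplus\mathcal O(-d_i\cdot[2])\subset\mathcal O^n$, where $[2]$ is the point $t=2$. They are nested, have degrees $-d_i$, and are subbundles near $p_1,p_2,p_3$. Repeat the construction above with the constant frame. All the sheaves are now sums of coordinate line bundles of degree at least $-\nu-3n>-m$. Their spaces of sections therefore have the same dimensions as before, and they have evident bases.
\end{proof}

\section{Gromov--Witten invariants of flag varieties: reformulation without cancellation}

\subsection{A positivity criterion}

For a Laurent polynomial $f$ we write $\bar f$ for the Laurent polynomial that is conjugate to $f$ on the torus. Let $D,e,R$ be positive integers with $R\ge\max(D,e,50)$. Put $C=R^{48De}$ and $Q=R^6$. Let $\mathcal B$ be the box $\{|\theta_j|\le1/R\text{ for all }j\}$ in the $D$-dimensional torus. Define $\kappa=\kappa_1(z_1)\cdots\kappa_1(z_D)$, where
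\[
\kappa_1(z)=\binom{2Q}{Q}^{-1}\sum_{j=-Q}^{Q}\binom{2Q}{Q+j}\prod_{r=1}^{2e}\Bigl(1-\frac{j^2}{r^2}\Bigr)z^j .
\]

\begin{lemma}\label{lemkappa}
The function $\kappa$ is real on the torus. We have $|\kappa|\le C$ everywhere and $|\kappa|\le\frac12$ outside $\mathcal B$. If all exponents of $f$ lie in $[-2e,2e]$, then $\CT(\kappa f)=\CT(f)$.
\end{lemma}

\begin{proof}
The coefficients of $\kappa_1$ are symmetric in $j$. They equal $1$ for $j=0$ and vanish for $1\le|j|\le2e$. This gives the first and last claims. Next,
\[
\kappa_1=4^Q\binom{2Q}{Q}^{-1}\prod_{r=1}^{2e}\bigl(1+r^{-2}\partial_\theta^2\bigr)\cos^{2Q}(\theta/2).
\]
On a monomial of degree $2Q$ in $\cos(\theta/2)$ and $\sin(\theta/2)$, the derivative $\partial_\theta$ produces coefficients of total absolute value $Q$ and lowers the power of the cosine by at most one. Hence
\[
|\kappa_1|\le2Q(1+Q^2)^{2e}|\cos(\theta/2)|^{2Q-4e}\le Q^{8e}\exp(-Q\theta^2/8).
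\]
So $|\kappa|\le C$, and outside $\mathcal B$ we have $|\kappa|\le R^{48R^2}\exp(-R^4/8)\le\frac12$.
\end{proof}

The last step of the next proof is the classical lower bound for the trace of an algebraic integer by means of its norm (see \cite{Si}).

\begin{prop}\label{proppositive}
Let $J_0$ be a Laurent polynomial over $\mathbb Z[\ii]$ with exponents in $[-e,e]$, and let $H$ be a Laurent polynomial over $\mathbb Q(\ii)$. Suppose that there are a rational number $\eta>0$ and a function $\phi\ge0$ on the torus such that
\[
\phi\ge2C\eta\ \text{ on }\mathcal B,\qquad|H-\phi\bar J_0|\le\eta/2\ \text{ everywhere.}
\]
Put $\Theta=J_0H+\eta(1-\kappa)J_0\bar J_0$. Then $\CT\Theta=\CT(J_0H)$. For every odd prime $L$ and every tuple $z$ of $L$-th roots of unity,
\[
\operatorname{Re}\sum_{j=1}^{L-1}\Theta(z^j)\ge0 .
\]
\end{prop}

\begin{proof}
The constant terms agree by Lemma \ref{lemkappa}. The same lemma gives $\phi+\eta(1-\kappa)\ge\eta/2$, both on $\mathcal B$ and outside it. Therefore
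\[
\operatorname{Re}\Theta\ge\tfrac\eta2\bigl(|J_0|^2-|J_0|\bigr)
\]
on the torus. The numbers $J_0(z^j)$, $1\le j<L$, are the images of an algebraic integer under the Galois group of $\mathbb Q(\ii,\exp(2\pi\ii/L))$ over $\mathbb Q(\ii)$. If one of them vanishes, they all do, and the sum is zero. Otherwise their product is a nonzero Gaussian integer. Then the mean $\mu$ of the $|J_0(z^j)|$ is at least $1$, and the mean of their squares is at least $\mu^2\ge\mu$.
\end{proof}

\subsection{An exact integral}\label{subsecintegral}

Fix an accuracy parameter $b=n^{c'}$, where $c'$ is a sufficiently large absolute constant, and put $R=b^2$. \emph{In estimates, the constants in $n^{O(1)}$ do not depend on $c'$.}

Let $\mathcal K=U(M_1)\times U(M_2)\times U(V^+)$. It maps onto $Y$ by
\[
(g,g')\longmapsto(gP,[x]),\qquad x=g\cdot(g'v_1),\quad\|x\|=1 .
\]
Put
\[
\tau=\|o\|^2|\lambda(x)|^2=\bigl(1+\|\hat x-o\|^2/\|o\|^2\bigr)^{-1},\qquad\|o\|^2=2nm .
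\]
Let $\mathcal R$ be the ring generated over $\mathbb Q(\ii)$ by the entries of $g,g'$, their conjugates, and $\tau^{-1}$. Since $1/\lambda=\|o\|^2\bar\lambda/\tau$, it contains $\Delta$ and the entries of $\hat x$ and $\Delta A_s^{\pm1}$, together with their conjugates. Each of these is an explicit polynomial divided by $\tau^{n^{O(1)}}$.

We make two approximations. The first is the holomorphic polynomial
\[
\chi=\bigl(1-(1-\Delta)^b\bigr)^{18\nu}.
\]
It is divisible by $\Delta^{18\nu}$ and equals $1$ at $\hat x=o$. The second is a truncated Gram--Schmidt process. Let $S=(\Delta A_s)^*(\Delta A_s)$, let $S_j$ be its upper left $j\times j$ block, and let $\beta_0=9(m+1)$. Define an upper unitriangular matrix $U_s$ over $\mathcal R$ whose column $j+1$, above the diagonal, is
\begin{equation}\label{eqU}
-\beta_0^{-1}\sum_{r=0}^{16\beta_0b-1}(1-S_j/\beta_0)^r\cdot(S_{1,j+1},\dots,S_{j,j+1})^{\mathsf T}.
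\end{equation}
Put $G_s=A_sU_s$. If $(g,g')$ moves in a fibre of $\mathcal K\to Y$, then $A_s$ is multiplied on the right by a diagonal unitary matrix, and $U_s$ is conjugated by it. Thus $G_s$ defines a smooth map $Y^\circ\to GL_n/T$ that lifts the map $A_sB$ to $X$.

Choose a matrix position in which $o$ has entry $1$. The remaining entries $\hat x_1,\dots,\hat x_{r_0}$ are coordinates on $\mathbb A$, where $r_0=\dim\mathbb P(V)$. Consider the pairs of one-forms
\begin{equation}\label{eqforms}
(\omega_l,\omega'_l)=(d\hat x_j,\,d\bar{\hat x}_j)\quad\text{or}\quad\bigl((G_s^{-1}dG_s)_{ij},\,-(G_s^{-1}dG_s)_{ji}\bigr),\quad i>j .
\end{equation}
There are $r_0+3\nu=\dim Y$ pairs. They define a top-degree form on $Y^\circ$:
\[
\Omega=\tau^R\chi\prod_l\tfrac{\ii}{2\pi}\,\omega_l\wedge\omega'_l .
\]

To evaluate $\Omega$ we choose a basis of the tangent space at each point. The map $\mathcal K\to Y$ extends to a holomorphic map on $\mathcal G\times GL(V^+)$. For a Lie algebra element $E$, let $\xi(E)\in T^{1,0}Y$ be the image of the corresponding left-invariant vector. Let $E$ run over the elementary matrices of $\operatorname{Lie}\mathcal G$ outside $\operatorname{Lie}P$, and over the $E_{j1}\in\mathfrak{gl}(V^+)$ with $j\ge2$. This gives a basis $\xi_1,\xi_2,\dots$ of $T^{1,0}Y$.

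The volume form $d\mu$ of this basis is the invariant volume on $\mathcal G/P$ times the Fubini--Study volume on the fibres. Its total mass $\mu(Y)$ is an explicit ratio of products of factorials, and $\mu/\mu(Y)$ is the image of Haar measure on $\mathcal K$.

The vectors $\xi_l$ and $\bar\xi_l$ lift to complex vector fields on $\mathcal K$ with explicit polynomial coefficients. Indeed, the complexified differential of $\mathcal K\to Y$ sends $E$ to $\xi(E)-\overline{\xi(E^*)}$. For $E=E_{j1}$ the second term vanishes. For the other $E$ we have $E^*\in\operatorname{Lie}P$, so that
\[
\xi(E^*)=\sum_{j\geq2}\langle E^*\cdot g'v_1,g'v_j\rangle\,\xi(E_{j1}),
\]
and the second term can be cancelled by conjugates of the fields $E_{j1}$.

Define
\[
J=\det\bigl(\omega_l(\xi_{l'})\bigr),\qquad J'=\det\bigl(\omega'_l(\bar\xi_{l'})\bigr).
\]
The entries of $\Delta^3A_s^{-1}dA_s$, evaluated on these fields, lie in $\mathcal R$. Hence $\Delta^{9\nu}J$ and $\Delta^{9\nu}J'$ lie in $\mathcal R$.

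\begin{lemma}\label{lemexact}
The function $J$ does not depend on the $U_s$, and hence does not depend on $b$. The function $\tau^R\chi JJ'$ is a polynomial on $\mathcal K$, and
\[
\int_{\mathcal K}\tau^R\chi JJ'=\varrho I,\qquad
\varrho=\frac{(2nm)^{r_0-1}\,(R-r_0-1)!}{(R-1)!\,\sfac(n)^3\,\mu(Y)} .
\]
\end{lemma}

\begin{proof}
The strictly lower triangular part of $G_s^{-1}dG_s$ is the differential of the holomorphic map $A_sB$, written in the frame $G_s$. So every $\omega_l$ has type $(1,0)$. The matrix $U_s$ acts unipotently on $\mathfrak{gl}_n/\operatorname{Lie}B$, so it does not affect $J$. The product of the $\omega_l$ has top holomorphic degree. Therefore only the $(0,1)$-parts of the $\omega_l'$ contribute to $\Omega$, and
\[
\Omega=\tau^R\chi JJ'\,d\mu .
\]
The factor $\chi$ clears the denominator $\Delta^{18\nu}$. The power of $\tau$ in the denominator of $\chi JJ'$ is at most $n^{O(1)}b<R$. This proves polynomiality.

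For a fixed $s$, the product of the factors in \eqref{eqforms} is the pullback of a holomorphic form of top degree on $GL_n/T$. This form is closed, and it restricts to the invariant volume form on the compact flag manifold $U(n)/(U(n)\cap T)$, of mass $1/\sfac(n)$. The projection $GL_n/T\to X$ has contractible fibres. So, by Theorem \ref{thmclassical}, the product of the three pullbacks has integral $I/\sfac(n)^3$ over every fibre of $Y^\circ\to\mathbb A^\circ$. Thus
\[
\int_{Y^\circ}\Omega=\frac{I}{\sfac(n)^3}\int_{\mathbb A}\tau^R\chi\prod_j\tfrac{\ii}{2\pi}\,d\hat x_j\wedge d\bar{\hat x}_j .
\]
The last integral converges absolutely, since $\chi$ has degree $n^{O(1)}b$. The function $\tau$ is radial about $o$ and $\chi$ is holomorphic, so we may replace $\chi$ by $\chi(o)=1$. The coordinate volume form on $\mathbb A$ is the Euclidean one divided by $2nm$. The integral is therefore $(2nm)^{r_0-1}(R-r_0-1)!/(R-1)!$.
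\end{proof}

The next lemma says that the integrand is nearly nonnegative. Let $\mathcal N\subset\mathcal K$ be the set where $\|\hat x-o\|\le\delta$, with $\delta$ as in Lemma \ref{lemsection}.

\begin{lemma}\label{lemnear}
On $\mathcal N$ there is a positive function $\psi$ with $\psi^{\pm1}\le2^{n^{O(1)}}$ and
\[
|\chi J'-\psi\bar J|\le2^{n^{O(1)}-b}.
\]
\end{lemma}

\begin{proof}
On $\mathcal N$ we have $\tau\ge\frac12$ and $\frac12\le|\Delta|\le\frac32$. Since $\|\ev_s\|\le\sqrt{m+1}$, Lemma \ref{lemsection} and \eqref{eqinverse} give
\[
\|A_s\|\le2\sqrt{m+1},\qquad\|A_s^{-1}\|\le2 .
\]
So the eigenvalues of every $S_j$ lie in $[\frac1{16},\beta_0]$.

Let $U_s^\infty$ be the matrix obtained by summing the whole series in \eqref{eqU}, that is, by using $S_j^{-1}$. The remainder of the series is $S_j^{-1}(1-S_j/\beta_0)^{16\beta_0b}$. The matrices $A_s^{\pm1}$, $S$, $(U_s^\infty)^{\pm1}$ and their derivatives along $\xi_l,\bar\xi_l$ are bounded on $\mathcal N$ by $2^{n^{O(1)}}$. Hence $U_s-U_s^\infty$ and its derivatives are at most $2^{n^{O(1)}-b}$. Also $|\chi-1|\le36\nu\,2^{-b}$. So $\chi J'$ is within $2^{n^{O(1)}-b}$ of the determinant $J'_\infty$ formed with the $U_s^\infty$.

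The columns of $G_s=A_sU_s^\infty$ are orthogonal. Their lengths $a_{s,1},\dots,a_{s,n}$ lie between the extreme singular values of $A_s$. Writing $G_s$ as a unitary matrix times $\operatorname{diag}(a_{s,i})$, we find
\[
-(G_s^{-1}dG_s)_{ji}=(a_{s,i}/a_{s,j})^2\,\overline{(G_s^{-1}dG_s)_{ij}} .
\]
Therefore $J'_\infty=\psi\bar J$ with $\psi=\prod_s\prod_{i>j}(a_{s,i}/a_{s,j})^2$.
\end{proof}

\subsection{The quantum Littlewood--Richardson formula}

We now pass to a torus. Apply Lemma \ref{lemhaar} to the three factors of $\mathcal K$, with the degree of $\tau^R\chi JJ'$ as the degree bound. This gives a matrix $k(z)$ and a weight $\mathsf w(z)$ in $D=n^{O(1)}$ variables.

By Lemma \ref{lempoint} and orthonormalization, we can compute to any polynomial accuracy an element of $\mathcal K$ at which $x=o/\|o\|$. Factoring it into rotations, as in the appendix, we approximate it by an element $k^\circ=k(z^\circ)$ at which $\|x-o/\|o\|\|\le1/R$. We take each coordinate of $z^\circ$ of the form $(p+\ii q)/(p-\ii q)$, with integers $|p|,|q|\le R^{O(1)}$. We regard functions on $\mathcal K$ as functions on the torus through
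\[
z\longmapsto k^\circ k(z).
\]
By the invariance of Haar measure, Lemma \ref{lemhaar}(2) still holds.

Choose $e_1=n^{O(1)}$ such that $\tau^{e_1}\Delta^{9\nu}J$ is a polynomial on $\mathcal K$. It is explicit and independent of $b$. Its denominators on the torus, including those that come from $k^\circ$, are cleared by a product $c_0$ of $n^{O(1)}$ positive integers, each at most $R^{O(1)}$. Put
\[
\Lambda=c_0\tau^{e_1}\Delta^{9\nu},\qquad J_0=\Lambda J,\qquad H=\mathsf w\,\tau^R\chi J'/\Lambda .
\]
Then $J_0$ is a Laurent polynomial over $\mathbb Z[\ii]$, with exponents bounded by some $e=n^{O(1)}$. The function $H$ is a Laurent polynomial as well, because $\chi/\Delta^{18\nu}=\bigl(\sum_{j<b}(1-\Delta)^j\bigr)^{18\nu}$. By Lemma \ref{lemexact},
\begin{equation}\label{eqCT}
\CT(J_0H)=\varrho I .
\end{equation}

\begin{prop}\label{propapply}
If $c'$ is large enough, then $J_0$ and $H$ satisfy the hypotheses of Proposition \ref{proppositive}, with $\eta=R^{-n^{c''}}$ for an absolute constant $c''$.
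\end{prop}

\begin{proof}
Define $\phi=\mathsf w\,\tau^R\psi/|\Lambda|^2$ on $\mathcal N$, and $\phi=0$ outside $\mathcal N$.

On the box $\mathcal B$ we have $\|x-o/\|o\|\|\le n^{O(1)}/R$. Hence $\mathcal B$ maps into $\mathcal N$, and there $1-\tau\le n^{O(1)}/R^2$, so that $\tau^R\ge\frac12$. On $\mathcal N$ we have $2^{-n^{O(1)}}\le|\Lambda|\le R^{n^{O(1)}}$. Together with Lemmas \ref{lemhaar}(3) and \ref{lemnear}, this gives $\phi\ge R^{-n^{O(1)}}$ on $\mathcal B$. Since $C=R^{n^{O(1)}}$, we can choose $c''$, independently of $c'$, such that $\phi\ge2C\eta$ on $\mathcal B$.

On $\mathcal N$, Lemma \ref{lemnear} gives
\[
|H-\phi\bar J_0|=\mathsf w\,\tau^R\,|\chi J'-\psi\bar J|/|\Lambda|\le2^{n^{O(1)}-b}.
\]
Outside $\mathcal N$ we have $\tau\le1-n^{-O(1)}$. The function $c_0\chi J'/\Lambda$ is a polynomial of degree $n^{O(1)}b$ in elements of $\mathcal R$ that do not depend on $b$, and its coefficients have total absolute value at most $2^{n^{O(1)}b}$. So its product with $\tau^{n^{O(1)}b}$ is bounded by $2^{n^{O(1)}b}$ on all of $\mathcal K$. Hence, outside $\mathcal N$,
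\[
|H|\le2^{n^{O(1)}b}\,\tau^{R/2}\le2^{n^{O(1)}b}\exp\bigl(-b^2/n^{O(1)}\bigr)\le2^{-b}.
\]
Finally, $\log(1/\eta)=2n^{c''}\log b$. For large $c'$ we therefore have $2^{n^{O(1)}-b}\le\eta/2$.
\end{proof}

Fix such a constant $c'$. Then $R$ is polynomial in $n$, so $J_0$, $H$, $\kappa$, $\eta$ and $\varrho^{\pm1}$ are all explicit. Hence so is
\[
\Theta=J_0H+\eta(1-\kappa)J_0\bar J_0 .
\]
Propositions \ref{proppositive} and \ref{propapply}, with \eqref{eqCT}, prove part (2) of the Main Theorem.

\begin{thm}[Quantum Littlewood--Richardson formula]\label{thmrule}
There is an absolute constant $c$ with the following property. Let $N_{u,v}^{w,d}$ be a Gromov--Witten invariant of a partial flag variety of $\C^n$ that satisfies the dimension constraint. Let $\Theta$ and $\varrho$ be attached to the corresponding invariant of $Fl_n$. Let $L$ be an odd prime of polynomial size that exceeds the absolute values of all exponents of $\Theta$, and let $\zeta_L=\exp(2\pi\ii/L)$. Then
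\[
(n^c)!\;N_{u,v}^{w,d}=\sum_{\mathbf a\in(\mathbb Z/L)^D}T(\mathbf a),\qquad
T(\mathbf a)=\frac{(n^c)!}{\varrho\,(L-1)L^D}\operatorname{Re}\sum_{j=1}^{L-1}\Theta(\zeta_L^{j\mathbf a}).
\]
Every $T(\mathbf a)$ is a nonnegative integer computable in time polynomial in $n$. Consequently $(u,v,w,d)\mapsto(n^c)!\,N_{u,v}^{w,d}$ is in $\#\mathrm P$.
\end{thm}

\begin{proof}
By Proposition \ref{propPW} we may assume that $X=Fl_n$. We take for $L$ the least odd prime above the formal degree of $\Theta$. For each $j$, the sum of $\Theta(\zeta_L^{j\mathbf a})$ over all $\mathbf a$ is $L^D\CT\Theta=L^D\varrho I$. This gives the identity. The terms are nonnegative by Proposition \ref{proppositive}.

The Laurent polynomial $\Theta/(\varrho(L-1)L^D)$ is explicit, say of size at most $\mathsf s=n^{O(1)}$. Choose $c$ with $n^c\ge\max(\mathsf s^2,L,D)$. Then $(\mathsf s!)^{\mathsf s}$ divides $(n^c)!$, so multiplication by $(n^c)!$ makes all coefficients Gaussian integers. The sum of a monomial over $j$ is $L-1$ or $-1$. Hence $T(\mathbf a)$ is an integer. It is computed in polynomial time by evaluating the circuit.

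The sum therefore counts the pairs $(\mathbf a,r)$ with $1\le r\le T(\mathbf a)$. These pairs have polynomial length and are recognized in polynomial time. If the dimension constraint fails, we accept nothing.
\end{proof}

\begin{cor}\label{corkschur}
Write $s^{(k)}_\lambda s^{(k)}_\mu=\sum_\pi c^{\pi,k}_{\lambda\mu}s^{(k)}_\pi$ for the product of two $k$-Schur functions at $t=1$. With $k$ and the partitions given in unary, the function $((k+1)^c)!\;c^{\pi,k}_{\lambda\mu}$ is in $\#\mathrm P$.
\end{cor}

\begin{proof}
By \cite{Lam1}, the $k$-Schur functions are the Schubert classes in the homology of the affine Grassmannian of $SL_{k+1}$. The three partitions give explicit affine permutations, which we write as $ut_{\beta}$, $vt_{\beta'}$ and $wt_{\beta''}$ with $u,v,w\in S_{k+1}$. By Peterson's theorem \cite{LS}, the structure constant is the invariant $N_{u,v}^{w,\beta''-\beta-\beta'}$ of $Fl_{k+1}$.
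\end{proof}

\subsection{Remarks}

A large factor cannot by itself remove cancellation. Suppose that every nonnegative difference of two $\#\mathrm P$ functions had a positive multiple in $\#\mathrm P$. Applying this to squares would put the inequality of two $\#\mathrm P$ functions in $\mathrm{NP}$, which is not expected. Theorem \ref{thmrule} depends on the holomorphic structure, which makes every error term divisible by $J$.

The integers $T(\mathbf a)$ need not be divisible by $(n^c)!$. It remains open whether $N_{u,v}^{w,d}$ itself lies in $\#\mathrm P$, as it does for $d=0$ by \cite{HY}.

Type $A$ is essential in Section 3, where the filtration is defined by linear conditions on the pencil. For isotropic flags we do not have a substitute for the projective bundle $Y$.

\section{Appendix}

Here we prove Lemma \ref{lemhaar}. We use Hurwitz's parameterization \cite{Hu} of the unitary group, and a truncated Fourier series as in Fej\'er's quadrature rule.

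\begin{proof}[Proof of Lemma \ref{lemhaar}]
Define recursively
\[
k_r=\operatorname{diag}(z'_1,\dots,z'_r)\,O_2\cdots O_r\,\operatorname{diag}(1,k_{r-1}),
\]
where $O_j$ is the rotation by an angle $\theta_j$ in the coordinates $1$ and $j$. This uses $r^2$ variables. The first column of $k_r$ is an arbitrary unit vector, from which $z'$ and the $\theta_j$ can be read off. This proves (1), and gives the factorization into rotations used in Section 4.

The first column is uniformly distributed on the sphere if the $z'_j$ are uniform and the variables $y_j=\cos^2\theta_j$ are independent with densities $(j-1)y_j^{j-2}$ on $[0,1]$. If in addition $k_{r-1}$ is an independent Haar matrix, then $k_r$ is Haar distributed. With respect to $d\theta_j/2\pi$, the required density is
\[
(j-1)\cos^{2j-4}\theta_j\cdot\frac\pi2|\sin2\theta_j|,\qquad
\frac\pi2|\sin2\theta|=1-\sum_{l\ge1}\frac{2\cos4l\theta}{4l^2-1}.
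\]
Truncate the series after $l=e+r$, and let $\mathsf w$ be the product of the resulting densities. The omitted frequencies exceed $e+2r$, so they do not affect the integral of $f\circ k$. This proves (2).

The truncated series lies between $1/(2e+2r+1)$ and $2$. For $|\theta|\le1/r$ we have $\cos^{2r}\theta\ge\frac12$. This proves (3).
\end{proof}

\end{document}
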